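# Stabilizability of Multidimensional Continua of Linear Hyperbolic PDEs and Application to Large-Scale Coupled Transport Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a continuum of transport PDEs on a bounded domain of $\mathbb R^d$, with variable and non-collinear velocities, can be stabilized from its inflow boundary. Decay rate $\omega$ is achievable for every in-domain coupling of norm at most $M$ if and only if $M<\mu_\omega$. Here $\mu_\omega$ is an optimal constant in scalar weighted Poincaré inequalities along the characteristics. The same number is the exact threshold for stabilizing the corresponding $n$-component systems with bounds independent of $n$.

We then identify the geometry behind the threshold. A velocity family and all nearby families are stabilizable for every coupling if and only if a single function is strictly convex along all characteristics. Otherwise, an arbitrarily small change of the velocities admits a rank-one coupling with an unstable mode that no boundary input can affect.

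In particular, the one-dimensional principle that boundary control overcomes every in-domain coupling fails in the plane, even when all characteristics leave the domain. We give a counterexample with two equations and quadratic velocity fields on a disc.

## 1. Introduction

### 1.1. Motivation

A basic lesson of backstepping is that in one space dimension no in-domain coupling is too strong for boundary control. This holds for $n+m$ hyperbolic systems [1]. Under structural assumptions it also holds for their $\infty+1$, $\infty+m$, and $\infty+\infty$ continuum counterparts [2–4], which lead to designs whose complexity does not grow with the number of components.

Multi-class traffic in the plane, structured populations, and particle transport lead to ensembles in several space dimensions, where each member follows its own velocity field. For these systems one first needs to know whether a stabilizing controller exists. The natural guess is that it does whenever every characteristic leaves the domain and every inflow is actuated. We show that this guess is false and find the correct condition.

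### 1.2. Literature

Our starting point is the work of Humaloja and Bekiaris-Liberis [3], which studies a continuum together with its large-scale counterparts. The closest multidimensional results are due to Belhadjoudja, who applies backstepping to scalar equations with non-trapping characteristics [5] and to systems with collinear velocities [6]. The non-collinear case is left open in [6], which also asks whether ensemble techniques can reach it. Lyapunov designs for multidimensional systems are available under dissipativity or matrix inequality conditions [7, 8].

The sufficiency of a convex weight is the classical mechanism of Carleman estimates, and we do not claim it as new. It gives controllability for transport with straight characteristics [9]. Controllability of multidimensional hyperbolic systems is obtained in [10] from a function that is monotone along all rays. For a single vector field, non-trapping is equivalent to the existence of a strictly convex function [11, Sect. 6.4]. On the negative side, compactly supported solutions of PDEs go back to Pliś [12], and a recent counterexample to observability under the geometric control condition concerns waves with time-dependent potentials [13].

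We borrow two duality ideas. The separation argument in Lemma 4 follows the lossless S-procedure of robust control [14] and the related ampliation principle [15]. The first step of Lemma 8 follows the duality between convex functions and positive currents developed by Harvey and Lawson [16]. Lemma 2 is a frozen-time argument of the kind used for slowly varying systems.

### 1.3. Contributions

Theorem 1 gives the exact trade-off between coupling strength and achievable decay rate, including the critical case. It assumes no ordering, separation, or collinearity of the velocities. Below the threshold, we construct a feedback by successive approximations along characteristics. One weight, computed from the continuum, serves every $n$-component system, and the convergence rate of the approximations does not depend on $n$. At and above the threshold, some coupling defeats every input.

Theorem 2 decides when the threshold is robustly infinite. It shows that a common convex function is necessary, and it identifies the obstruction: a finite collection of flow tubes whose ends are covered by the tubes themselves. One of these two alternatives holds on an open and dense set of velocity families. To our knowledge, both characterizations and the counterexample of Section 6 are new.

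### 1.4. Organization

Section 2 introduces the systems and states the threshold theorem. Its two parts are proved in Sections 3 and 4. Section 5 establishes the geometric criterion, Section 6 presents the counterexample, and Section 7 discusses open problems.

### 1.5. Notation

The set $\Omega\subset\mathbb R^d$ is a bounded smooth domain with outward normal $\nu$. The ensemble variable $y$ ranges over a compact metric space $Y$, equipped with a probability measure $dy$ of full support. We write $H=L^2(Y)$ and $E=L^2(\Omega\times Y)$, and $\langle\cdot,\cdot\rangle$ is the inner product of $E$. A *coupling* is a bounded, strongly measurable map $\Sigma:\Omega\to\mathcal L(H)$, with norm $\|\Sigma\|=\operatorname{ess\,sup}_x\|\Sigma(x)\|$. A *weight* is a Borel function on $\Omega$ bounded above and below by positive constants. Finally, $a_+=\max\{a,0\}$.

## 2. Stabilizability of Multidimensional Continua

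### 2.1. Continua and Large-Scale Systems of Transport PDEs

We consider

$$
u_t+\operatorname{div}_x\big(\lambda(x,y)u\big)=\big(\Sigma(x)u(t,x,\cdot)\big)(y)\quad\text{in }\Omega\times Y,\qquad u=U\quad\text{on }\Gamma^-, \tag{1}
$$

where $\Gamma^-=\{(z,y)\in\partial\Omega\times Y:\lambda(z,y)\cdot\nu(z)<0\}$. Inputs belong to $L^2_{\rm loc}([0,\infty);\mathcal U)$, with $\mathcal U=L^2(\Gamma^-;|\lambda\cdot\nu|\,dS\,dy)$.

The *continuum* is the case $Y=[0,1]$ with Lebesgue measure. Its couplings include the integral operators $\int_0^1\sigma(x,y,y')u(t,x,y')\,dy'$ considered in [2, 3]. As in [3], the *$n$-sample* is the case $Y=\{1/n,2/n,\dots,1\}$, with uniform measure and the same $\lambda$. It consists of $n$ PDEs coupled by a matrix $\Sigma(x)$.

**Assumption 1.** The fields $\lambda(\cdot,y)$ are smooth on $\mathbb R^d$, and $\lambda$ and all its $x$-derivatives are continuous in $(x,y)$. No half-trajectory of any $\lambda(\cdot,y)$ remains in $\overline\Omega$.

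Only the values on $\overline\Omega$ matter, so we may assume that the flows $\Phi^y_s$ are complete. We write

$$
X_y=\lambda(\cdot,y)\cdot\nabla,\qquad \kappa=\tfrac12\max_{\overline\Omega\times Y}|\operatorname{div}_x\lambda| .
$$

By compactness, $|\lambda|$ is bounded away from zero on $\overline\Omega\times Y$, and all trajectory arcs in $\overline\Omega$ have duration less than some $T_0$. Non-trapping persists under perturbations that are small in the norm $|\lambda|_1=\max_y\|\lambda(\cdot,y)\|_{C^1(\overline\Omega)}$.

We recall the solution by characteristics; see [17]. Fix $y$ and let $\Gamma^-_y$ be the corresponding section of $\Gamma^-$. For $z\in\Gamma_y^-$, let $\ell=\ell(z,y)$ be the first positive time at which $\Phi_s^yz$ meets $\partial\Omega$, and put

$$
J(s)=\exp\int_0^s\operatorname{div}_x\lambda(\Phi^y_rz,y)\,dr .
$$

The map $(z,s)\mapsto\Phi_s^yz$ is a diffeomorphism from the open set $\{z\in\Gamma_y^-,\ 0<s<\ell\}$ onto an open subset of $\Omega$. This subset has full measure by Sard's theorem, and

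$$
dx=J(s)\,ds\,|\lambda\cdot\nu|\,dS(z). \tag{2}
$$

Thus $(0,\infty)\times\Omega$ is, up to a null set, the disjoint union of characteristic segments of two kinds. *Initial segments* start at $(0,x)$ with $x\in\Omega$. *Boundary segments* start at $(t_0,z)$ with $t_0>0$ and $z\in\Gamma_y^-$. On either kind, with $J$ computed from the starting point, the equation $u_t+\operatorname{div}_x(\lambda u)=f$ reads $(Ju)'=Ju_{\rm src}$ with $u_{\rm src}=f$, that is,

$$
(Ju)'=Jf .
$$

Integration and Picard iteration give a unique solution $u\in C([0,\infty);E)$ of (1) for every $u_0\in E$ and every input. It satisfies

$$
\sup_{t\le T}\|u(t)\|^2\le C_T\Big(\|u_0\|^2+\int_0^T\|U\|_{\mathcal U}^2\,dt\Big), \tag{3}
$$

where $C_T$ depends only on $T$, $\kappa$, and $\|\Sigma\|$. If $g(x,y)$ is $C^1$ in $x$, with $g$ and $\nabla_xg$ bounded, and vanishes for $x$ outside a compact subset of $\Omega$, then

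$$
\frac d{dt}\langle u,g\rangle=\langle u,\,Xg+\Sigma^*g\rangle, \tag{4}
$$

where $(Xg)(\cdot,y)=X_yg(\cdot,y)$. The input does not appear in (4).

### 2.2. Weight Inequalities

For $\gamma\in\mathbb R$ and $m\ge0$, call a weight $W$ *$(\gamma,m)$-admissible* if

$$
m^2\int_\Omega Wg^2\,dx\le\int_\Omega W\,|X_yg-\gamma g|^2\,dx\qquad\text{for all }y\in Y,\ g\in C_c^\infty(\Omega). \tag{5}
$$

These inequalities are scalar, are linear in $W$, and do not involve the coupling. The essential requirement is that the same $W$ works for all $y$. Define

$$
\mu(\gamma)=\sup\{m:\text{a }(\gamma,m)\text{-admissible weight exists}\},\qquad \mu_\omega=\inf_{\gamma\ge-\omega}\mu(\gamma). \tag{6}
$$

By the triangle inequality, $\mu$ is either identically $+\infty$ or finite and $1$-Lipschitz. Moreover,

$$
-\int_\Omega g\,(X_yg-\gamma g)\,dx=\int_\Omega\big(\gamma+\tfrac12\operatorname{div}_x\lambda\big)g^2\,dx,
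$$

so $W=1$ is $(\gamma,\gamma-\kappa)$-admissible for $\gamma\ge\kappa$. Hence the infimum in (6) is attained and depends continuously on $\omega$.

### 2.3. Feedback Law and Stabilizability Result

We use sampled state feedback of the form

$$
U(t)=\big(Ku(kT)\big)(t-kT),\qquad kT\le t<(k+1)T, \tag{7}
$$

where $K:E\to L^2(0,T;\mathcal U)$ is bounded and linear.

**Theorem 1.** *Let Assumption 1 hold with $Y=[0,1]$, and let $M,\omega\ge0$.*

*(a) If $M<\mu_\omega$, there are $C,T>0$ and $\omega'>\omega$ with the following property. For the continuum and for every $n$-sample, and for every coupling with $\|\Sigma\|\le M$, there is a feedback (7) with $\|K\|\le C$ such that*

$$
\|u(t)\|\le Ce^{-\omega't}\|u_0\|,\qquad t\ge0 .
$$

*(b) If $M\ge\mu_\omega$, the continuum has a coupling with $\|\Sigma\|\le M$ and an initial state such that*

$$
\int_0^\infty e^{2\omega t}\|u(t)\|^2dt=\infty\qquad\text{for every input.}
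$$

*Moreover, given $R>0$, every sufficiently large $n$-sample has a smooth coupling with $\|\Sigma\|\le M$ and an initial state of norm one for which this integral is at least $R$ for every input.*

In particular, the continuum is exponentially stabilizable for all couplings of norm at most $M$ if and only if $M<\mu_0$. Since part (b) covers arbitrary inputs, no other controller architecture can improve the threshold.

## 3. Construction of the Feedback Law

The proof of Theorem 1(a) is given at the end of this section. We first restrict (5) to individual characteristics. We then combine the weights for different $\gamma$ into one time-dependent weight, in which the coupling becomes a small perturbation.

**Lemma 1** (Restriction to characteristics). *Let $W$ be $(\gamma,m)$-admissible. For every $y$ and almost every $z\in\Gamma_y^-$,*

$$
m^2\int_0^\ell WJh^2\,ds\le\int_0^\ell WJ\,|h'-\gamma h|^2\,ds\qquad\text{for all }h\in H_0^1(0,\ell), \tag{8}
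$$

*where $W$ is evaluated at $\Phi_s^yz$.*

*Proof.* Fix $h\in C_c^\infty(0,\infty)$. The set of $z\in\Gamma_y^-$ with $\operatorname{supp}h\subset(0,\ell(z,y))$ is open. For smooth $a$ compactly supported in this set, the formula $g(\Phi_s^yz)=a(z)h(s)$ defines an element of $C_c^\infty(\Omega)$. Insert $g$ into (5) and use (2). Since $a$ is arbitrary, (8) holds for this $h$ and almost every such $z$. Now let $h$ range over a countable family that is dense in $H_0^1(0,b)$, after restricting to members supported there, for every rational $b>0$. ∎

**Lemma 2** (A time-dependent weight). *Let $M<\mu_\omega$. There are $m_1>M$, $\gamma_0\ge m_1+\kappa$, and a Borel function $Z(t,x)$ such that:*

1. *$Z=e^{2\gamma_0t}$ for $0\le t\le T_0$.*
2. *$e^{2\omega t}Z$ is bounded above and below by positive constants.*
3. *For every $y$, almost every $z\in\Gamma_y^-$, and all $t_0\ge0$,*

$$
m_1^2\int_0^\ell ZJh^2\,ds\le\int_0^\ell ZJ|h'|^2\,ds\qquad\text{for all }h\in H_0^1(0,\ell), \tag{9}
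$$

*where $Z$ is evaluated at $(t_0+s,\Phi_s^yz)$.*

*Proof.* Choose $m\in(M,\mu_\omega)$ and $0<\varepsilon<m-M$. Take numbers

$$
m+\kappa=\gamma_0>\gamma_1>\dots>\gamma_N=-\omega
$$

with gaps at most $\varepsilon$, and $(\gamma_j,m)$-admissible weights $W_j$, with $W_0=1$. For a large $L$, set $t_j=T_0+jL$. Let $\gamma(t)$ and $V(t,x)$ interpolate the values $\gamma_j$ and $W_j(x)$ linearly between the times $t_j$, and let them be constant in $t$ before the first and after the last of these times. Define

$$
Z(t,x)=\exp\Big(2\int_0^t\gamma(r)\,dr\Big)V(t,x).
$$

The first two properties follow immediately.

Fix a starting time $t_0$ for a boundary segment, and put $\bar\gamma=\gamma(t_0)$ and $\bar V=V(t_0,\cdot)$. The weight $\bar V$ is a convex combination of at most two $W_j$, each with $|\gamma_j-\bar\gamma|\le\varepsilon$. By Lemma 1 and the triangle inequality, each of them satisfies (8) with parameters $(\bar\gamma,m-\varepsilon)$. By linearity, so does $\bar V$. Applying this inequality to $e^{\bar\gamma s}h$ gives (9), with $m-\varepsilon$ in place of $m_1$, for the frozen weight

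$$
\bar Z(s,x)=\exp\Big(2\int_0^{t_0}\gamma(r)\,dr+2\bar\gamma s\Big)\bar V(x).
$$

Both $\gamma$ and $V$ vary at rate $O(1/L)$, and $V$ is bounded below. Hence, for $0\le s\le T_0$,

$$
q_L^{-1}\le Z(t_0+s,x)/\bar Z(s,x)\le q_L,
$$

where $q_L\to1$ as $L\to\infty$, uniformly in $t_0$ and $x$. Thus (9) holds with $m_1=(m-\varepsilon)/q_L$, which exceeds $M$ for large $L$. The exceptional set of $z$ comes only from the finitely many $W_j$, so it does not depend on $t_0$. ∎

Let $\mathcal X$ be the Hilbert space with norm

$$
\|f\|_{\mathcal X}^2=\int_0^\infty\!\!\int_\Omega\int_Y\frac{f^2}{Z}\,dy\,dx\,dt .
$$

This norm is equivalent to that of $L^2(e^{2\omega t}dt;E)$.

**Lemma 3** (Inversion of the transport operator). *There are bounded linear operators*

$$
G:\mathcal X\to\mathcal X,\qquad B:\mathcal X\to L^2(e^{2\omega t}dt;\mathcal U),
$$

*with $\|G\|\le1/m_1$, such that $r=Gf$ solves $r_t+\operatorname{div}_x(\lambda r)=f$ with zero initial state and input $Bf$.*

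*Proof.* On an initial segment, put $Jr=\int_0^sJf$. Such a segment lies in $\{t<T_0\}$, and

$$
\big(e^{-2\gamma_0s}Jr^2\big)'=e^{-2\gamma_0s}J\big(2rf-(2\gamma_0+\operatorname{div}_x\lambda)r^2\big).
$$

Integration and the Cauchy–Schwarz inequality give

$$
m_1^2\int\frac{Jr^2}Z\,ds\le\int\frac{Jf^2}Z\,ds. \tag{10}
$$

On a boundary segment, put

$$
Jr=c+F,\qquad F(s)=\int_0^sJf,\qquad c=-\frac{\int_0^\ell F/(JZ)\,ds}{\int_0^\ell1/(JZ)\,ds},
$$

and let $c=r(0)$ be the value of the input $Bf$ at the starting point. The choice of $c$ ensures that $h(s)=\int_0^sr/Z$ belongs to $H_0^1(0,\ell)$. By integration by parts and (9),

$$
\int_0^\ell\frac{Jr^2}Z=\int_0^\ell Jr\,h'=-\int_0^\ell Jfh
\le\frac1{m_1}\Big(\int_0^\ell\frac{Jf^2}Z\Big)^{1/2}\Big(\int_0^\ell ZJ|h'|^2\Big)^{1/2}.
$$

The last integral equals $\int_0^\ell Jr^2/Z$, so (10) holds here too. Integrating (10) over all segments and over $y$ gives $\|G\|\le1/m_1$.

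Finally, $-c$ is an average of $F$, so $|c|^2\le C\int_0^\ell Jf^2\,ds$. Together with (2) and $\ell<T_0$, this bounds $B$. ∎

*Proof of Theorem 1(a).* Choose $\omega''>\omega'>\omega$ with $M<\mu_{\omega''}$, and apply Lemmas 2 and 3 with $\omega''$ in place of $\omega$. Since (9) holds for every $y$, the same $Z$ and the same constants serve the continuum and all its samples.

Let $Su_0$ be the solution with zero coupling and zero input. It vanishes for $t\ge T_0$, so $\|Su_0\|_{\mathcal X}\le C\|u_0\|$. Because $Z$ does not depend on $y$, we have $\|\Sigma f\|_{\mathcal X}\le M\|f\|_{\mathcal X}$. Therefore the successive approximations

$$
u^{(k+1)}=Su_0+G\Sigma u^{(k)} \tag{11}
$$

converge in $\mathcal X$, with ratio $M/m_1<1$. Their limit $u$ is the solution of (1) with input $U=B\Sigma u$. This input depends linearly on $u_0$, and

$$
\int_0^\infty e^{2\omega''t}\big(\|u\|^2+\|U\|_{\mathcal U}^2\big)dt\le C\|u_0\|^2 .
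$$

For $t\ge1$, apply (3) from each starting time in $[t-1,t]$ and average. For $t\le1$, apply (3) directly. This gives $\|u(t)\|\le C_1e^{-\omega''t}\|u_0\|$.

Choose $T$ with $C_1e^{-\omega''T}\le e^{-\omega'T}$ and set $Ku_0=U|_{(0,T)}$. Under (7), we obtain $\|u((k+1)T)\|\le e^{-\omega'T}\|u(kT)\|$, and (3) controls the intermediate times. ∎

**Remark 1.** The contraction (11) uses only the Lipschitz constant of the coupling. The conclusion therefore also holds, with a nonlinear $K$, for couplings $F(x,u(t,x,\cdot))$ that vanish at zero and are $M$-Lipschitz on $H$. The proof also applies to any $Y$ as in Section 1.5. This includes finite systems, and continua indexed by several intervals, as needed for heterodirectional transport.

## 4. Loss of Stabilizability at the Threshold

We show that, when no admissible weight exists, finitely many components can be coupled so as to produce an almost exact mode that is invisible from the boundary.

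**Lemma 4** (Approximate hidden modes). *Let $M\ge\mu(\gamma)$ and $\eta>0$. There are $y_1,\dots,y_N\in Y$, a function $g\in C_c^\infty(\Omega;\mathbb R^N)$ with $\|g\|_{L^2}=1$, and a matrix $\Sigma\in C_c^\infty(\Omega;\mathbb R^{N\times N})$ with $\|\Sigma\|\le M$, such that*

$$
\|Pg+\Sigma^Tg\|_{L^2}<\eta,\qquad\text{where }(Pg)_i=(X_{y_i}-\gamma)g_i .
$$

*Proof.* Let $\mathcal C\subset L^1(\Omega)$ be the set of functions

$$
F_g=|Pg|^2-M^2|g|^2,\qquad\|g\|_{L^2}=1,
$$

where $N$ and the points $y_i$ are arbitrary and repetitions are allowed. This set is convex: concatenating $\sqrt\theta\,g$ and $\sqrt{1-\theta}\,\tilde g$ produces $\theta F_g+(1-\theta)F_{\tilde g}$.

We claim that $\mathcal C$ meets the open convex set $\mathcal O=\{F\in L^1(\Omega):\int F_+<\eta^2\}$. If not, the Hahn–Banach theorem gives $W_0$ with $\|W_0\|_{L^\infty}=1$ and

$$
\inf_{F\in\mathcal C}\int W_0F\ \ge\ \sup_{F\in\mathcal O}\int W_0F .
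$$

The supremum is finite, which forces $W_0\ge0$, and it then equals $\eta^2$. Taking $N=1$, we get

$$
\int W_0\big(|X_yg-\gamma g|^2-M^2g^2\big)\ge\eta^2\int g^2\qquad\text{for all }y\text{ and }g .
$$

Put $W=W_0+\delta$, with $0<\delta\le1$ and $\delta M^2\le\eta^2/2$. Since $W\le2$,

$$
\int W|X_yg-\gamma g|^2\ge M^2\int Wg^2+\frac{\eta^2}2\int g^2\ge\Big(M^2+\frac{\eta^2}4\Big)\int Wg^2 .
$$

This contradicts $M\ge\mu(\gamma)$ and proves the claim.

Choose $g$ with $F_g\in\mathcal O$. Where both $g$ and $Pg$ are nonzero, define

$$
\Sigma^T=-\min\Big\{1,\frac{M|g|}{|Pg|}\Big\}\frac{(Pg)\,g^T}{|g|^2},
$$

and set $\Sigma=0$ elsewhere. Then $\|\Sigma\|\le M$ and

$$
|Pg+\Sigma^Tg|^2=\big(|Pg|-M|g|\big)_+^2\le(F_g)_+ .
$$

This gives the required strict inequality. A sufficiently fine mollification of $\Sigma$ preserves that inequality, the norm bound, and compact support. ∎

**Lemma 5** (Cost of an approximate mode). *Let $g$ be as in (4), with $\|g\|=1$ and $\|Xg-\gamma g+\Sigma^*g\|\le\eta$, where $\gamma\ge-\omega$ and $\eta>0$. Then, for every input,*

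$$
\langle u_0,g\rangle^2\le2\eta\int_0^\infty e^{2\omega t}\|u(t)\|^2dt. \tag{12}
$$

*Proof.* Assume that the integral is finite, and put $b(t)=e^{\omega t}\langle u(t),g\rangle$. By (4),

$$
(b^2)'\ge2(\gamma+\omega)b^2-2\eta e^{2\omega t}\|u\|^2\ge-2\eta e^{2\omega t}\|u\|^2 .
$$

Since $b^2$ is integrable, it tends to zero along a sequence of times. Integrating up to those times gives (12). ∎

*Proof of Theorem 1(b).* Choose $\gamma\ge-\omega$ with $\mu(\gamma)=\mu_\omega\le M$.

For the samples, apply Lemma 4 with $\eta=1/(2R)$. Its strict inequality persists under small changes of the $y_i$. For every large $n$, we may therefore take the $y_i$ to be distinct points of the grid $\{1/n,\dots,1\}$. Extend $g$ and $\Sigma$ by zero to the remaining components, normalize $g$ in $E$, and apply (12) with $u_0=g$.

For the continuum, partition $[0,1]$ into measurable sets $Y_1,Y_2,\dots$, each meeting every interval in positive measure. For each $k$, apply Lemma 4 with $\eta=8^{-k}$, obtaining $y_i$, $g$, and $\Sigma$. Choose disjoint sets $I_i\subset Y_k$ of positive measure, with $I_i$ close to $y_i$. Define an isometry $V_k:\mathbb R^N\to H$ by

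$$
V_ke_i=|I_i|^{-1/2}\mathbf 1_{I_i},
$$

and put $g^k=V_kg$ and $\Sigma_k=V_k\Sigma V_k^*$. If the $I_i$ are close enough to the $y_i$, continuity of $\lambda$ gives

$$
\|Xg^k-\gamma g^k+\Sigma_k^*g^k\|\le8^{-k}.
$$

The operators $\Sigma_k$ act on mutually orthogonal subspaces of $H$. Their direct sum $\widehat\Sigma$ thus has norm at most $M$, and $\widehat\Sigma^*g^k=\Sigma_k^*g^k$. The functions $g^k$ are orthonormal. For the coupling $\widehat\Sigma$ and the initial state $u_0=\sum_k2^{-k}g^k$, inequality (12) gives

$$
\int_0^\infty e^{2\omega t}\|u(t)\|^2dt\ge\frac{4^{-k}}{2\cdot8^{-k}}=2^{k-1}
$$

for every input and every $k$. ∎

## 5. Geometric Criterion for Stabilization Under Arbitrary Coupling

### 5.1. Convex Functions and Webs

A smooth function $\varphi$ is *strictly convex for $\lambda$* if $X_y^2\varphi>0$ on $\overline\Omega$ for every $y$. That is, $\varphi$ has positive second derivative along every characteristic.

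A *tube* is a set

$$
\mathcal T=\bigcup_{0\le s\le s_0}\Phi_s^y(D),\qquad\overline{\mathcal T}\subset\Omega,
$$

where $D$ is an open ball and $s_0>0$. Tubes are open. The *ends* of $\mathcal T$ are the compact sets $\overline D$ and $\Phi^y_{s_0}(\overline D)$. A *web* is a finite nonempty collection of tubes, possibly with different values of $y$, whose union contains all their ends.

A web persists under small perturbations of its fields. Indeed, every point of an end has a neighborhood that one of the backward flows maps into the corresponding ball, and finitely many such neighborhoods suffice.

Consider all families satisfying Assumption 1 with $Y=[0,1]$, with the topology given by $|\cdot|_1$. Let $\mathcal A$ consist of those that admit a strictly convex function, and $\mathcal B$ of those that carry a web.

**Theorem 2.**

*(a) If $\lambda\in\mathcal A$, then $\mu\equiv\infty$. Hence the continuum and its samples are stabilizable at every decay rate for every coupling, with bounds independent of $n$.*

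*(b) If $\lambda\in\mathcal B$ and $\gamma>0$, there is a coupling with a continuous kernel, of rank at most one at each $x$ and smooth and compactly supported in $x$, and there is a nonzero $g\in E$, such that*

$$
\langle u(t),g\rangle=e^{\gamma t}\langle u_0,g\rangle\qquad\text{for every input.} \tag{13}
$$

*The same holds for every sufficiently large $n$-sample.*

*(c) The sets $\mathcal A$ and $\mathcal B$ are open, and every $\lambda\notin\mathcal A$ is a limit of elements of $\mathcal B$.*

*Consequently, $\lambda$ has a neighborhood in which every continuum is exponentially stabilizable for every coupling if and only if $\lambda$ admits a strictly convex function.*

**Remark 2.** Suppose that a smooth $\psi$ satisfies $X_y\psi\ne0$ on $\overline\Omega$ for all $y$. Then $e^{k\psi}$ is strictly convex for large $k$, since

$$
X_y^2e^{k\psi}=ke^{k\psi}\big(k(X_y\psi)^2+X_y^2\psi\big).
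$$

In one dimension, $\psi=x$ always works, which explains why no obstruction arises there. For nonzero constant velocities, $|x|^2$ is strictly convex.

### 5.2. Proof of Theorem 2

The proof is given after three lemmas. The first two hold for finite $Y$ as well.

**Lemma 6** (A web produces an exact hidden mode). *If $\lambda$ carries a web, then for every $\gamma>0$ there are a kernel and a function $g$ as in Theorem 2(b).*

*Proof.* Let the tubes have data $(y_k,D_k,s_k)$ and union $O$. Take a smooth function $\theta_k$ that is positive on $D_k$ and zero elsewhere. Define

$$
g_k(x,y)=\int_0^{s_k}e^{\gamma s}\theta_k(\Phi^y_{-s}x)\,ds .
$$

Since $X_y(\theta_k\circ\Phi^y_{-s})=-\partial_s(\theta_k\circ\Phi^y_{-s})$, integration by parts gives

$$
(X_y-\gamma)g_k=\theta_k-e^{\gamma s_k}\,\theta_k\circ\Phi^y_{-s_k}=:h_k .
$$

The function $g_k(\cdot,y_k)$ is positive on the $k$th tube, and $h_k(\cdot,y_k)$ is supported in its ends.

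Choose continuous functions $b_k\ge0$ on $Y$, supported near $y_k$, with $b_k(y_k)=1$. Set $g=\sum_kb_kg_k$ and $h=\sum_kb_kh_k$. If the supports of the $b_k$ are small enough, then $g$ vanishes for $x$ outside a compact subset of $\Omega$, and $h$ vanishes for $x$ outside a compact subset of $O$.

On $O$ we have $\|g(x,\cdot)\|_H>0$, because $g$ is continuous and $dy$ has full support. Therefore

$$
\sigma(x,y,y')=-\frac{g(x,y)\,h(x,y')}{\|g(x,\cdot)\|_H^2},
$$

extended by zero outside $O$, is a kernel with the stated properties. It satisfies $\Sigma^*g=-h$, so $Xg+\Sigma^*g=\gamma g$. Identity (13) follows from (4). ∎

Let $\mathcal F$ be any collection of smooth fields. For an open set $A\subset\Omega$, let $A'$ be the union of $A$ and all trajectory arcs of fields in $\mathcal F$ that lie in $\Omega$ and have both endpoints in $A$. This set is open, by continuity of the flows. Define

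$$
A^{(0)}=A,\qquad A^{(j+1)}=(A^{(j)})',\qquad\operatorname{hull}(A)=\bigcup_jA^{(j)} .
$$

The hull is open and contains every such arc whose endpoints it contains.

**Lemma 7** (From hulls to webs). *If $A$ is nonempty and open and $\overline A\subset\operatorname{hull}(A)$, then finitely many fields of $\mathcal F$ carry a web.*

*Proof.* We first show that, for every compact $C\subset A^{(j)}$, there are finitely many tubes such that $C$ and all their ends lie in the union of $A$ and these tubes.

For $j=0$, no tubes are needed. For $j\ge1$, each point of $C$ lies in $A^{(j-1)}$ or in a tube whose ends lie in $A^{(j-1)}$. By compactness, finitely many such tubes cover $C$ except for a compact subset of $A^{(j-1)}$. Apply the induction hypothesis to the union of this subset and the ends of the chosen tubes.

Now take $C=\overline A$, which lies in some $A^{(j)}$. The part of $\overline A$ not covered by the resulting tubes is a compact subset of $A$. Cover it by finitely many short tubes whose closures lie in $A$. The enlarged collection covers $\overline A$, and hence it covers all its ends. ∎

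The main step is to produce such a set $A$ from the absence of a convex function. For $\varepsilon>0$, let

$$
\mathcal F_\varepsilon=\big\{\lambda(\cdot,y)+a:\ y\in Y,\ a\text{ affine},\ \|a\|_{C^1(\overline\Omega)}<\varepsilon\big\}.
$$

**Lemma 8** (Absence of a convex function). *If $\lambda$ admits no strictly convex function, then for every $\varepsilon>0$ there is a nonempty open set $A$ with $\overline A\subset\operatorname{hull}(A)$, where the hull is taken with respect to $\mathcal F_\varepsilon$.*

*Proof.* The *jet* of a curve $c$ at a given time is the triple $(c,c',c'')$. The jets of the characteristics form the compact set

$$
\mathcal J=\big\{(x,\ \lambda(x,y),\ D_x\lambda(x,y)\lambda(x,y)):x\in\overline\Omega,\ y\in Y\big\}.
$$

We measure distances between jets by the maximum of the three Euclidean distances. For smooth $f$, put

$$
\mathcal Lf(x,v,w)=D^2f(x)(v,v)+\nabla f(x)\cdot w .
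$$

This is the second derivative of $f$ along any curve with jet $(x,v,w)$.

There is $\delta\in(0,1]$ such that every $(x,v,w)$ within $\delta$ of $\mathcal J$, with $x\in\Omega$, is the jet of a trajectory of a field in $\mathcal F_\varepsilon$. To see this, take the parameter $y$ of a nearby element of $\mathcal J$ and use

$$
a(x')=v-\lambda(x,y)+\big(w-D_x\lambda(x,y)v\big)\frac{v\cdot(x'-x)}{|v|^2}.
$$

This affine map is uniformly small when $\delta$ is small, because $|\lambda|$ is bounded below.

*Step 1: A measure on jets.* By hypothesis, the subspace $\{\mathcal Lf|_{\mathcal J}\}$ of $C(\mathcal J)$ contains no strictly positive function. The Hahn–Banach and Riesz theorems give a probability measure $\pi$ on $\mathcal J$ such that

$$
\int\mathcal Lf\,d\pi=0\qquad\text{for all smooth }f. \tag{14}
$$

Let $\Psi$ be a diffeomorphism that is $C^2$-close to the identity and maps $\overline\Omega$ into $\Omega$, for example a short-time flow of an inward field. Push $\pi$ forward by

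$$
(x,v,w)\mapsto\big(\Psi(x),\ D\Psi\,v,\ D^2\Psi(v,v)+D\Psi\,w\big).
$$

The chain rule shows that (14) is preserved. We may thus assume that the support $\mathcal S$ of $\pi$ lies within $\delta/4$ of $\mathcal J$, and that its projection $\mathcal K$ onto the $x$-variable is a compact subset of $\Omega$.

Choose $r>0$ with $r<\delta/16$ and $4r<\operatorname{dist}(\mathcal K,\partial\Omega)$. Define

$$
A=\{x:\operatorname{dist}(x,\mathcal K)<r\},\qquad\mathcal N=\operatorname{hull}(A),\qquad\rho(x)=\operatorname{dist}(x,\mathbb R^d\setminus\mathcal N).
$$

Suppose that $\overline A\not\subset\mathcal N$. Then $\rho\ge r$ on $\mathcal K$, and $\rho(x_0)=r$ for some $x_0\in\mathcal K$. We will contradict (14).

*Step 2: Second derivatives of the distance.* Let $c$ be a smooth curve whose jet $(x,v,w)$ at $s=0$ lies within $\delta/2$ of $\mathcal J$. Assume that $\operatorname{dist}(x,\mathcal K)<r$ and $\rho(x)\le2r$. Let $\psi$ be a $C^2$ function with $\psi\le\rho\circ c$ near $0$ and equality at $0$. We claim that

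$$
\psi(0)\psi''(0)\le C_2,\qquad\text{and}\qquad|\psi'(0)|\le\delta/4\ \Longrightarrow\ \psi''(0)\le-\delta/4, \tag{15}
$$

where $C_2$ depends only on $\mathcal J$.

Choose $z\notin\mathcal N$ with $|z-x|=\rho(x)$, and note that $z\in\Omega$. We have $\psi(s)\le|c(s)-z|$, with equality at $0$. Hence $\psi''(0)\le|v|^2/\rho(x)+|w|$, which proves the first assertion.

For the second, suppose that $|\psi'(0)|\le\delta/4$ and $\psi''(0)>-\delta/4$. Put $e=(z-x)/\rho(x)$. The triple

$$
\big(z,\ v+\psi'(0)e,\ w-\tfrac\delta4e\big)
$$

lies within $\delta$ of $\mathcal J$. It is therefore the jet at $0$ of a trajectory $\zeta$ of a field in $\mathcal F_\varepsilon$. For small $s\ne0$,

$$
|\zeta(s)-c(s)|=\psi(0)+\psi'(0)s-\tfrac\delta8s^2+o(s^2)<\psi(s)\le\rho(c(s)).
$$

Thus $\zeta(s)\in\mathcal N$ for small $s$ of either sign. Since $\mathcal N$ is a hull, $z=\zeta(0)\in\mathcal N$. This contradiction proves (15).

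*Step 3: A continuous convex function.* Choose $p\ge1$ with $(p+1)\delta^2/16\ge C_2+1$. For $\psi$ as in Step 2, we have $0<\psi(0)\le1$, and the two cases in (15) give, at $s=0$,

$$
(\psi^{-p})''=p\,\psi^{-p-2}\big((p+1)(\psi')^2-\psi\psi''\big)\ge\delta/4. \tag{16}
$$

Define a continuous function on $\mathcal N$ by

$$
f=\big(\rho^{-p}-(2r)^{-p}\big)_+ .
$$

For $(x,v,w)\in\mathcal S$ and $|b|<r/4$, consider the parabola

$$
c(s)=x+b+sv+\tfrac12s^2w,\qquad|s|<s_0 .
$$

We take $s_0>0$ so small, uniformly in these data, that $|c(s)-x|<r/2$ and all jets of $c$ lie within $\delta/2$ of $\mathcal J$.

Let a $C^2$ function $q$ touch $f\circ c$ from above at some point. If $f=0$ there, then $q$ has a local minimum, so $q''\ge0$. If $f>0$ there, then $\psi=(q+(2r)^{-p})^{-1/p}$ touches $\rho\circ c$ from below, and (16) gives $q''\ge\delta/4$.

A continuous function on an interval is convex if every $C^2$ function touching it from above has nonnegative second derivative at the contact point. Hence $f\circ c$ is convex. If, in addition, $|x-x_0|<r/4$, then $\rho\circ c<2r$ throughout the interval. In that case $f(c(s))-\delta s^2/8$ is convex as well.

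*Step 4: Smoothing.* Let $\chi$ be a smooth probability density supported in $\{|b|<r/4\}$, and put

$$
f_*(x)=\int f(x+b)\chi(b)\,db .
$$

This function is smooth near $\mathcal K$, and we extend it to $\mathbb R^d$ with a cutoff. Averaging the conclusions of Step 3 over $b$ gives $\mathcal Lf_*\ge0$ on $\mathcal S$. It also gives $\mathcal Lf_*\ge\delta/4$ on the part of $\mathcal S$ where $|x-x_0|<r/4$. That part has positive measure, because $x_0\in\mathcal K$. Therefore $\int\mathcal Lf_*\,d\pi>0$, contradicting (14). ∎

*Proof of Theorem 2.* (a) Suppose that $X_y^2\varphi\ge c_0>0$ on $\overline\Omega$ for all $y$. For $g\in C_c^\infty(\Omega)$ and $\tau>0$, set $v=e^{\tau\varphi}g$ and $\widetilde X=X_y+\frac12\operatorname{div}_x\lambda$. Integration by parts gives

$$
\|\widetilde Xv-\tau(X_y\varphi)v\|_{L^2}^2\ge-2\tau\int(\widetilde Xv)(X_y\varphi)v=\tau\int(X_y^2\varphi)v^2\ge c_0\tau\|v\|_{L^2}^2 .
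$$

Since $e^{\tau\varphi}X_yg=X_yv-\tau(X_y\varphi)v$, the weight $W=e^{2\tau\varphi}$ shows that

$$
\mu(\gamma)\ge\sqrt{c_0\tau}-\kappa-|\gamma| .
$$

Let $\tau\to\infty$ and apply Theorem 1(a).

(b) For the continuum, this is Lemma 6. For large $n$, the web persists when its parameters $y_k$ are moved to nearby grid points, so Lemma 6 also applies to the $n$-sample.

(c) The set $\mathcal A$ is open because $X_y^2\varphi$ involves only $\lambda$ and $D_x\lambda$. The set $\mathcal B$ is open because webs persist.

Let $\lambda\notin\mathcal A$ and $\varepsilon>0$. By Lemmas 8 and 7, finitely many fields $\lambda(\cdot,y_k)+a_k\in\mathcal F_\varepsilon$ carry a web. After a small change, we may assume that the $y_k$ are distinct. Choose smooth functions $b_k:[0,1]\to[0,1]$ with disjoint supports and $b_k(y_k)=1$. Then

$$
\tilde\lambda(x,y)=\lambda(x,y)+\sum_kb_k(y)a_k(x)
$$

carries a web and satisfies $|\tilde\lambda-\lambda|_1<\varepsilon$. For small $\varepsilon$, it also satisfies Assumption 1, so $\tilde\lambda\in\mathcal B$.

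The final assertion follows from (a)–(c), since (13) with $u_0=g$ forces exponential growth for every input. ∎

## 6. Example: Two Non-Trapping PDEs That Cannot Be Stabilized

Let $\Omega=\{x\in\mathbb R^2:|x|<3\}$ and

$$
\lambda_1(x)=(1,\ 3x_1^2-3),\qquad\lambda_2(x)=(3-3x_2^2,\ 1). \tag{17}
$$

Both fields are divergence free. Along $\lambda_i$, the coordinate $x_i$ increases at unit speed. Thus both fields are non-trapping, and with zero coupling and zero input every solution vanishes after time $6$.

**Theorem 3.** *For every $\gamma>0$ there is $\Sigma\in C_c^\infty(\Omega;\mathbb R^{2\times2})$ such that*

$$
\partial_tu_i+\lambda_i\cdot\nabla u_i=\sum_{j=1}^2\Sigma_{ij}(x)u_j,\qquad i=1,2,
$$

*has an initial state with $\|u(t)\|\ge e^{\gamma t}\|u_0\|>0$ for all $t\ge0$, whatever inputs are applied on the two inflow boundaries.*

*Proof.* Let $p(s)=s^3-3s$. The functions

$$
f_1=x_2-p(x_1),\qquad f_2=x_1+p(x_2)
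$$

are constant along $\lambda_1$ and $\lambda_2$, respectively. Put $\alpha=2\cos(\pi/8)$ and $\beta=2\cos(3\pi/8)$, so that $0<\beta<\alpha<2$. The identity $p(2\cos\theta)=2\cos3\theta$ gives $p(\alpha)=\beta$ and $p(\beta)=-\alpha$.

Consider the trajectory arcs

$$
C_1=\{f_1=0,\ |x_1|\le\alpha\},\qquad C_2=\{f_2=0,\ |x_2|\le\alpha\},
$$

which lie in $[-2,2]^2\subset\Omega$. The endpoints of $C_1$ are $\pm P$, where $P=(\alpha,\beta)$, and they are interior points of $C_2$. The endpoints of $C_2$ are $\pm Q$, where $Q=(-\beta,\alpha)$, and they are interior points of $C_1$. At all four points,

$$
\det(\lambda_1,\lambda_2)=1+9(\alpha^2-1)(\beta^2-1)=-8 .
$$

Hence $(f_1,f_2)$ are local coordinates near each of them.

For small $\eta>0$, let $A$ be the union of the four coordinate squares $\{|f_1|<\eta,\ |f_2|<\eta\}$ around $\pm P$ and $\pm Q$. The trajectories of $\lambda_1$ with $|f_1|<\eta$ join the squares at $\pm P$ and cross fixed neighborhoods of $\pm Q$. The same holds for $\lambda_2$ with the roles exchanged. Therefore $A'$ contains

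$$
\{|f_1|<\eta,\ |f_2|<2\eta\}\ \text{ near }\pm Q,\qquad\{|f_1|<2\eta,\ |f_2|<\eta\}\ \text{ near }\pm P .
$$

Now the trajectories of $\lambda_1$ with $|f_1|<2\eta$, and those of $\lambda_2$ with $|f_2|<2\eta$, have endpoints in $A'$. Repeating the argument shows that $A^{(2)}$ contains the four squares $\{|f_1|<2\eta,\ |f_2|<2\eta\}$. Thus $\overline A\subset A^{(2)}$.

By Lemma 7, the two fields carry a web. Apply Lemma 6 with $Y=\{1,2\}$ and take $u_0=g$ in (13). ∎

Since webs persist, Theorem 3 also holds for all smooth pairs sufficiently $C^1$-close to (17), with a coupling that depends on the pair.

To obtain a continuum example, let $R_y$ be the rotation through the angle $\pi y/2$, and set

$$
\lambda(x,y)=R_y\lambda_1(R_y^{-1}x).
$$

Every member of this family is non-trapping, and the members at $y=0$ and $y=1$ are the fields (17). The family therefore lies in $\mathcal B$, and its threshold $\mu_0$ is finite.

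## 7. Conclusions and Discussion

We characterized the boundary stabilizability of multidimensional continua of transport PDEs under norm-bounded coupling. The scalar inequalities (5) give the exact threshold, both for the continuum and for uniform stabilization of its large-scale counterparts. The threshold is robustly infinite precisely when the characteristics admit a common strictly convex function. The counterexample shows that no design, by backstepping or otherwise, can extend the arbitrary-coupling results of [1–6] to general non-trapping systems.

Several questions remain open. The negative results use only (4), so they hold for any boundary conditions under which the system is well posed. The positive results assume that the whole inflow boundary is actuated, and an exact threshold for partial actuation with reflections, as in [3], is still to be found. For a fixed finite number of components, (6) gives a sufficient bound that may be conservative, because Lemma 4 can use arbitrarily many components. The coupling in Theorem 1(b) is a direct sum of finite-rank integral operators and need not be Hilbert–Schmidt, whereas the kernels of Theorem 2(b) are continuous. Finally, it would be useful to know when the sampled feedback (7) can be replaced by a static integral feedback.
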